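\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}(X)}
\newcommand{\M}{\mathcal{M}(m,\kappa,r_0)}
\newcommand{\E}{\mathcal{E}(n,k_1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Discretization of the rough Laplacian\\ by local energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a closed $m$-manifold $(M,g)$ with $Ricci\geq-(m-1)\kappa g$ and
$Inj\geq r_0$, a Riemannian vector bundle $E$ of rank $n$ over $M$ with
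$|R^E|\leq k_1$, and a discretization $X$ of mesh $\eps\leq r_0/20$. A
theorem of Mantuano provides a twisted Laplacian $\Delta_A$ and a potential
$V$ on $X$, both locally defined, such that the eigenvalues of $\Delta_A+V$
are uniformly comparable to the first $n|X|$ eigenvalues of the rough
Laplacian of $E$. It assumes that $d^*R^E=0$, or that $d^*R^E$ is bounded
and $E$ has complex or quaternionic rank one. We give a short,
self-contained proof which needs neither assumption. Both $A$ and $V$ are
obtained from the section of least energy with a prescribed mean, and no
elliptic regularity estimate is used.

\smallskip\noindent
\textbf{Mathematics Subject Classification}: 58J50, 53C20.

\smallskip\noindent
\textbf{Key words}: rough Laplacian, twisted Laplacian, discretization,
eigenvalues, Poincar\'e inequality.
\end{abstract}

\section{Introduction}

Write $\M$ for the class of closed connected Riemannian $m$-manifolds with
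$Ricci\geq-(m-1)\kappa g$ and $Inj\geq r_0$. On this class, the low spectrum
of the Laplacian on functions is determined up to uniform factors by a
graph. Indeed, Mantuano \cite{Ma1}, continuing work of Brooks, Burger, Buser
and Kanai, obtained
\[
  c'\lambda_k(X)\leq\lambda_k(M)\leq c\,\lambda_k(X),\qquad k<|X|,
\]
for every discretization $X$ of fixed small mesh. A weighted version without
the bound on the injectivity radius is given in \cite{Ti}.

In \cite{Ma2} she extended the comparison to the rough Laplacian of a
Riemannian vector bundle $E$ of rank $n$ with $|R^E|\leq k_1$ and
$|d^*R^E|\leq k_2$, under either of the assumptions
\begin{enumerate}
\item[I)] $d^*R^E=0$,
\item[II)] $E$ has complex or quaternionic rank one.
\end{enumerate}
Her main theorem (\cite{Ma2}, Theorem 3.1) asserts that the local geometry
then yields a canonical twisted Laplacian $\Delta_A$ and a potential $V$ on
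$X$ with
\begin{equation}\label{intro}
  c'\lambda_k(X,A,V)\leq\lambda_k(E)\leq c\,\lambda_k(X,A,V),
  \qquad 1\leq k\leq n|X|,
\end{equation}
and that for flat bundles $V=0$ and $\Delta_A$ is a discrete magnetic
Laplacian. We know of no other proof of this theorem. Burago, Ivanov,
Kurylev and Lu \cite{BIKL} approximate $\lambda_k(E)$ by means of graph
connection Laplacians, but they assume bounded sectional curvature, and
their estimate has an additive error, so it does not give (\ref{intro}) for
small eigenvalues.

The difficulty is to extend a vector $v\in E_p$ to a ball around $p$ without
wasting energy. In \cite{Ma2} this is done with a frame made partly of
Neumann eigensections. Showing that they form a frame takes pointwise
estimates, obtained by Moser iteration, and this is where $d^*R^E$ enters.
Small and large local eigenvalues must then be separated, and the cases I)
and II) need different operators and different proofs.

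We prescribe the mean of the extension instead of its value at $p$. Let
$\D_ps\in E_p$ be the mean of a section $s$ near $p$, and let $\T_pv$ be the
section of least energy on $B(p,4\eps)$ with mean $v$. We put
\[
  A(p,q)=\D_q\T_p,\qquad V(p)v\cdot v=\|\nabla\T_pv\|^2 .
\]
Then (\ref{intro}) follows from minimality and one Poincar\'e inequality.
The sections $\T_pv$ are never estimated pointwise and need not form a
frame. As a result, the assumptions I) and II) and the bound on $d^*R^E$ all
disappear (Theorem \ref{main}). For flat bundles we recover the operator of
\cite{Ma2}. For other bundles our pair $(A,V)$ is in general different from
the one built there, and it has all the properties that the theorem asks
for.

Several ingredients come from earlier work. The use of a smoothing and a
discretizing operator together with the min-max theorem is that of
\cite{Ch}, \cite{Ma1} and \cite{Ma2}. Energy minimizers with prescribed
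local means are a known tool in numerical homogenization, see Owhadi
\cite{Ow} and Hou and Zhang \cite{HZ}. The control of Jacobi fields by lower
bounds on Ricci curvature and conjugate radius is due to Brocks \cite{Br}
and to Dai and Wei \cite{DW}, and we include a short proof of the estimate
we need. Beyond basic Riemannian geometry and Hilbert space theory, we quote
only the min-max theorem and the Poincar\'e inequality of a Euclidean ball.

Section \ref{settings} contains the definitions and Section \ref{comp} the
proof of the theorem. The appendix proves the estimate on normal
coordinates.

\section{Settings}\label{settings}

Throughout, $M\in\M$ and $0<20\eps\leq r_0$. We denote by $\E$ the class of
real vector bundles of rank $n$, with a metric and a compatible connection
$\nabla$, whose curvature satisfies
$|R^E(\xi,\eta)v|\leq k_1|\xi||\eta||v|$, and we fix $E\in\E$ over $M$. The
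notation $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $m$, $n$,
$\kappa$, $k_1$ and $\eps$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection{Rough Laplacian}

We write $\|\cdot\|_B$ for the $L^2$-norm over $B\subseteq M$, and omit the
index when $B=M$. The eigenvalues $\lambda_1(E)\leq\lambda_2(E)\leq\cdots$
of $\overline\Delta=\nabla^*\nabla$ are given by the min-max formula
\[
  \lambda_k(E)=\min_W\max_{s\in W\setminus\{0\}}
  \frac{\|\nabla s\|^2}{\|s\|^2},
\]
the minimum being over the $k$-dimensional subspaces of the Sobolev space
$H^1(M,E)$. When $d(p,x)<r_0$, let $\tau_{x,p}:E_p\to E_x$ be the parallel
transport along the minimizing geodesic. The \textbf{radial extension} of
$v\in E_p$ is the section $\bar v(x)=\tau_{x,p}v$.

\subsection{Twisted Laplacian}

Let $X$ be a finite graph and $N(p)$ the set of neighbors of $p$. Let $\F$
be the space of maps $f:X\to\R^n$, with $\|f\|^2=\sum_p|f(p)|^2$. Given
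linear maps $A(p,q):\R^n\to\R^n$ for $q\in N(p)$, put
\[
  D_Af(p,q)=f(q)-A(p,q)f(p).
\]
As in \cite{Ma2}, the \textbf{twisted Laplacian} $\Delta_A$ is the symmetric
operator on $\F$ with quadratic form
$\frac12\sum_p\sum_{q\in N(p)}|D_Af(p,q)|^2$. It is a \textbf{discrete
magnetic Laplacian} if each $A(p,q)$ is orthogonal with inverse $A(q,p)$. A
\textbf{potential} is an operator $(Vf)(p)=V(p)f(p)$ with $V(p)$ symmetric
and non-negative. The eigenvalues $\lambda_k(X,A,V)$, $1\leq k\leq n|X|$, of
$\Delta_A+V$ are the min-max values of $Q(f)/\|f\|^2$, where
\[
  Q(f)=\frac12\sum_{p\in X}\sum_{q\in N(p)}|D_Af(p,q)|^2
       +\sum_{p\in X}V(p)f(p)\cdot f(p).
\]

\subsection{Discretization and normal coordinates}

From now on $X$ is an \textbf{$\eps$-discretization}, that is, a maximal
$\eps$-separated subset of $M$ with $N(p)=\{q\in X:0<d(p,q)<3\eps\}$. For
$p\in X$ we identify $E_p$ with $\R^n$ by an orthonormal basis. Another
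choice of bases would only conjugate our operator by an isometry of $\F$.
Put
\[
  b_p=B(p,\eps/3),\qquad B_p=B(p,4\eps).
\]
The balls $b_p$ are disjoint, the balls $B(p,\eps)$ cover $M$, and
$B(q,\eps)\subseteq B_p$ for $q\in N(p)$. The curvature bounds are used only
through the following lemma, which is proved in the appendix.

\begin{lmm}\label{normal}
Let $p\in M$.
\begin{enumerate}
\item[i)] If $y,w\in T_pM$ and $|y|<5\eps$, then
$|d_y\exp_p(w)|\asymp|w|$.
\item[ii)] If $v\in E_p$, then $|\nabla\bar v|\lesssim k_1|v|$ on
$B(p,5\eps)$.
\end{enumerate}
\end{lmm}

By i), balls of radius between $\eps/3$ and $5\eps$ have volume $\asymp1$.
If $x\in B_p$, then $b_p\subseteq B(x,5\eps)$. Comparing volumes, we get
\begin{equation}\label{count}
  \#\{p\in X:x\in B_p\}\lesssim1\quad(x\in M),
  \qquad \#N(q)\lesssim1\quad(q\in X).
\end{equation}

\section{Comparison of the spectra}\label{comp}

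Since we make no assumption on $d^*R^E$ or on the rank, the following
statement contains Theorem 3.1 of \cite{Ma2}.

\begin{thm}\label{main}
Fix integers $m,n\geq1$ and numbers $\kappa,k_1\geq0$ and
$r_0\geq20\eps>0$. Let $E\in\E$ be a bundle over $M\in\M$ and let $X$ be an
$\eps$-discretization. Then the canonical twisted Laplacian $\Delta_A$ and
potential $V$ of Definition \ref{AV} satisfy
\[
  c'\lambda_k(X,A,V)\leq\lambda_k(E)\leq c\,\lambda_k(X,A,V),
  \qquad1\leq k\leq n|X|,
\]
where $c,c'>0$ depend only on $m$, $n$, $\kappa$, $k_1$ and $\eps$. The maps
$A(p,q)$ and $V(p)$ depend only on the geometry of $M$ and $E$ over
$B(p,4\eps)$. If $E$ is flat, then $V=0$ and $A(p,q)=\tau_{q,p}$, so that
$\Delta_A$ is a discrete magnetic Laplacian.
\end{thm}

We first prove the Poincar\'e inequality and use it to define $A$ and $V$.
Then we construct a smoothing operator $\Sm$ and a discretizing operator
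$\D$, and show that each increases energy at most by a uniform factor.

\subsection{Local extension}

The \textbf{mean} at $p\in X$ of a section $s$ defined over $b_p$ is
\[
  \D_ps=\frac1{\vol(b_p)}\int_{b_p}\tau_{p,x}s(x)\,dx\in E_p .
\]
By the definition and the Cauchy--Schwarz inequality,
\begin{equation}\label{mean}
  \D_p\bar v=v\quad(v\in E_p),\qquad|\D_ps|\lesssim\|s\|_{b_p}.
\end{equation}

\begin{lmm}\label{poincare}
Let $p\in X$, and let $B=B(p,r)$ with $r=\eps$ or $r=4\eps$. Every
$s\in H^1(B,E)$ satisfies
\[
  \|s\|_B\lesssim|\D_ps|+\|\nabla s\|_B .
\]
\end{lmm}

\begin{proof}
By density we may take $s$ smooth up to the boundary. Represent $s$ by the
map $u(y)=\tau_{p,\exp_py}\,s(\exp_py)$ from the ball
$\Omega=\{|y|<r\}\subset T_pM$ to $E_p$. In this trivialization
$\nabla u=du+\omega u$. We have $|\omega|\lesssim1$ by Lemma \ref{normal},
and $\omega_y(y)=0$ because radial extensions are parallel along rays. By
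Lemma \ref{normal} i) we may work with the Euclidean $L^2$-norms on
$\Omega$, which we denote by $\|\cdot\|$ in this proof.

For $0<t<1$ put $u_t(y)=u(ty)$. The implied constants below do not depend on
$t$. Any map $F$ on $\Omega$ satisfies $\|F(h\,\cdot)\|\leq t^{-m/2}\|F\|$
for $t\leq h\leq1$. Since $\omega$ vanishes in the radial direction,
$u(y)-u_t(y)=\int_t^1(\nabla u)_{hy}(y)\,dh$, and therefore
\[
  \|u-u_t\|\lesssim t^{-m/2}\|\nabla u\| .
\]
Next, $(du_t)_y=t(\nabla u)_{ty}-t\,\omega_{ty}u_t(y)$. Together with
$\|u_t\|\leq\|u\|+\|u-u_t\|$, this gives
\[
  \|du_t\|\lesssim t^{-m/2}\|\nabla u\|+t\|u_t\|
          \lesssim t^{-m/2}\|\nabla u\|+t\|u\| .
\]
Let $a\in E_p$ be the Euclidean average of $u_t$ over $\Omega$. The
Euclidean Poincar\'e inequality says that $\|u_t-a\|\lesssim\|du_t\|$. By
(\ref{mean}), $|a-\D_ps|=|\D_p(\bar a-s)|\lesssim\|u-a\|$. Hence
\[
  \|u\|\lesssim|\D_ps|+\|u-a\|\lesssim|\D_ps|+\|u-u_t\|+\|du_t\| .
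\]
So there is a uniform constant $C\geq1$ such that, for all $0<t<1$,
\[
  \|u\|\leq C\bigl(|\D_ps|+t^{-m/2}\|\nabla u\|+t\|u\|\bigr).
\]
Take $t=1/(2C)$ and absorb the last term into the left side.
\end{proof}

\begin{lmm}\label{extension}
Let $p\in X$ and $v\in E_p$. Among the sections $s\in H^1(B_p,E)$ with
$\D_ps=v$, exactly one minimizes $\|\nabla s\|_{B_p}$. It depends linearly
on $v$.
\end{lmm}

\begin{proof}
The kernel $H$ of $\D_p$ is closed in $H^1(B_p,E)$. By Lemma \ref{poincare}
it is a Hilbert space for the product $(\nabla\cdot,\nabla\cdot)_{B_p}$. The
Riesz theorem gives $h_v\in H$, linear in $v$, such that
$(\nabla(\bar v-h_v),\nabla h)_{B_p}=0$ for all $h\in H$. The sections with
mean $v$ are the $\bar v-h_v+h$ with $h\in H$, and their energy is
$\|\nabla(\bar v-h_v)\|_{B_p}^2+\|\nabla h\|_{B_p}^2$. This is smallest
exactly when $h=0$.
\end{proof}

We call this minimizer the \textbf{local extension} of $v$ and denote it by
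$\T_pv$. Thus
\begin{equation}\label{min}
  \D_p\T_pv=v,\qquad
  \|\nabla\T_p\D_ps\|_{B_p}\leq\|\nabla s\|_{B_p}
  \quad\text{for all }s\in H^1(B_p,E).
\end{equation}

\subsection{The twisted Laplacian and the potential}

\begin{dfn}\label{AV}
For $p\in X$, $q\in N(p)$ and $v,w\in E_p$, put
\[
  A(p,q)v=\D_q\T_pv,\qquad
  V(p)v\cdot w=(\nabla\T_pv,\nabla\T_pw)_{B_p}.
\]
\end{dfn}

This makes sense because $b_q\subseteq B_p$. It involves no choice, and it
uses only the geometry over $B_p$.

\begin{rmk}\label{flat}
Suppose that $E$ is flat. Then $\bar v$ is parallel on $B_p$, by Lemma
\ref{normal} ii) with $k_1=0$. Hence $\T_pv=\bar v$ and $V(p)=0$. The mean
at $q$ of a parallel section is its value at $q$, so $A(p,q)=\tau_{q,p}$.
This map is orthogonal, with inverse $A(q,p)$.
\end{rmk}

\subsection{Smoothing operator}

We use a partition of unity in which $\psi_p=1$ on $b_p$. Put
\[
  \phi_p(x)=\max\{0,\ \eps/3+d(x,X)-d(x,p)\},\qquad
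  \psi_p=\phi_p\Big/\sum_{q\in X}\phi_q .
\]
The function $\phi_p$ is $2$-Lipschitz, takes its values in $[0,\eps/3]$ and
vanishes outside $B(p,4\eps/3)$. It equals $\eps/3$ at $x$ if $p$ is a point
of $X$ nearest to $x$, so the denominator is at least $\eps/3$. With
(\ref{count}), this gives $|d\psi_p|\lesssim1$ almost everywhere. If
$x\in b_q$ and $p\neq q$, then $d(x,X)<\eps/3$ and $d(x,p)>2\eps/3$, so
$\phi_p(x)=0$. Thus $\psi_q=1$ on $b_q$.

\begin{dfn}
The \textbf{smoothing operator} $\Sm:\F\to H^1(M,E)$ is
\[
  \Sm f=\sum_{p\in X}\psi_p\,\T_pf(p).
\]
\end{dfn}

\begin{prp}\label{smooth}
Every $f\in\F$ satisfies
\begin{enumerate}
\item[i)] $\|f\|^2\lesssim\|\Sm f\|^2$,
\item[ii)] $\|\nabla\Sm f\|^2\lesssim Q(f)$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $\sigma_p=\T_pf(p)$, so that
$\|\nabla\sigma_p\|_{B_p}^2=V(p)f(p)\cdot f(p)$.

i) On $b_q$ we have $\Sm f=\sigma_q$, hence
$|f(q)|=|\D_q\Sm f|\lesssim\|\Sm f\|_{b_q}$. Square and sum over the
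disjoint balls $b_q$.

ii) Fix $q\in X$ and let $B=B(q,\eps)$. On $B$, the function $\psi_p$
vanishes unless $p=q$ or $p\in N(q)$. So
\[
  \Sm f=\sigma_q+\sum_{p\in N(q)}\psi_p(\sigma_p-\sigma_q)
  \quad\text{on }B.
\]
For $p\in N(q)$, the definition of $A$ gives
$\D_q(\sigma_q-\sigma_p)=D_Af(p,q)$. By Lemma \ref{poincare},
\[
  \|\sigma_p-\sigma_q\|_B\lesssim
  |D_Af(p,q)|+\|\nabla\sigma_p\|_{B_p}+\|\nabla\sigma_q\|_{B_q}.
\]
Differentiating $\Sm f$ and using $|d\psi_p|\lesssim1$ and (\ref{count}), we
obtain
\[
  \|\nabla\Sm f\|_B^2\lesssim\|\nabla\sigma_q\|_{B_q}^2+
  \sum_{p\in N(q)}\bigl(|D_Af(p,q)|^2+\|\nabla\sigma_p\|_{B_p}^2\bigr).
\]
The balls $B(q,\eps)$ cover $M$, so summing over $q$ proves ii).
\end{proof}

\subsection{Discretizing operator}

\begin{dfn}
The \textbf{discretizing operator} $\D:H^1(M,E)\to\F$ is given by
$(\D s)(p)=\D_ps$.
\end{dfn}

\begin{prp}\label{discrete}
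Every $s\in H^1(M,E)$ satisfies
\begin{enumerate}
\item[i)] $\|s\|^2\lesssim\|\D s\|^2+\|\nabla s\|^2$,
\item[ii)] $Q(\D s)\lesssim\|\nabla s\|^2$.
\end{enumerate}
\end{prp}

\begin{proof}
i) Square the inequality of Lemma \ref{poincare} on $B_p$, sum over $p$ and
use (\ref{count}).

ii) Write $f=\D s$ and $\sigma_p=\T_p\D_ps$. By (\ref{min}),
\[
  V(p)f(p)\cdot f(p)=\|\nabla\sigma_p\|_{B_p}^2\leq\|\nabla s\|_{B_p}^2 .
\]
For $q\in N(p)$ we have $D_Af(p,q)=\D_q(s-\sigma_p)$, while
$\D_p(s-\sigma_p)=0$. So (\ref{mean}) and Lemma \ref{poincare} give
\[
  |D_Af(p,q)|\lesssim\|s-\sigma_p\|_{B_p}
  \lesssim\|\nabla(s-\sigma_p)\|_{B_p}\leq2\|\nabla s\|_{B_p}.
\]
Square, sum and use (\ref{count}).
\end{proof}

\subsection{Upper bound}

\begin{lmm}\label{upper}
Every $f\in\F$ satisfies $Q(f)\lesssim\|f\|^2$.
\end{lmm}

\begin{proof}
For $v\in E_p$, minimality and Lemma \ref{normal} ii) give
$\|\nabla\T_pv\|_{B_p}\leq\|\nabla\bar v\|_{B_p}\lesssim|v|$. Then
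$|A(p,q)v|\lesssim\|\T_pv\|_{B_p}\lesssim|v|$ by (\ref{mean}) and Lemma
\ref{poincare}. So $V(p)$ and $A(p,q)$ are uniformly bounded, and so are the
degrees by (\ref{count}).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Locality is clear from Definition \ref{AV}, and the flat case is Remark
\ref{flat}. Let $C$ be a constant valid in Propositions \ref{smooth} and
\ref{discrete} and in Lemma \ref{upper}, and let $1\leq k\leq n|X|$.

By Proposition \ref{smooth}, $\Sm$ is injective and multiplies Rayleigh
quotients by at most $C^2$. The min-max formula gives
\[
  \lambda_k(E)\leq C^2\lambda_k(X,A,V).
\]

Conversely, we show that $\lambda_k(X,A,V)\leq2C^2\lambda_k(E)$. If
$\lambda_k(E)\geq1/(2C)$, this holds because $\lambda_k(X,A,V)\leq C$ by
Lemma \ref{upper}. Otherwise, let $W$ be the span of the first $k$
eigensections of $\overline\Delta$. For $s\in W$ we have
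$C\|\nabla s\|^2\leq\frac12\|s\|^2$, so Proposition \ref{discrete} i) gives
$\|s\|^2\leq2C\|\D s\|^2$. Hence $\D W$ has dimension $k$, and by
Proposition \ref{discrete} ii),
\[
  Q(\D s)\leq C\lambda_k(E)\|s\|^2\leq2C^2\lambda_k(E)\|\D s\|^2
  \qquad(s\in W).
\]
The min-max formula on $X$ completes the proof.
\end{proof}

\begin{rmk}
The potential has the same shape as in \cite{Ma2}. It is diagonal for a
suitable choice of the orthonormal bases. If $E$ has complex or quaternionic
rank one, then $V(p)$ is a scalar. Indeed, the unit scalars act by parallel
isometries, so they commute with $\D_p$ and $\T_p$, and they act
transitively on the unit sphere of $E_p$.
\end{rmk}

\appendix
\section{Appendix: proof of Lemma \ref{normal}}

Part i) is a weak form of the Jacobi field estimates of \cite{Br} and
\cite{DW}. We derive it from two classical devices, the traced Riccati
equation and reduction of order. Part ii) is the usual estimate for the
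variation of parallel transport (compare \cite{BIKL}, Section 3).

\medskip\noindent
\textbf{Proof of i).} Let $\gamma$ be a unit speed geodesic with
$\gamma(0)=p$. In a parallel orthonormal frame along $\gamma$, the Jacobi
equation reads $Y''+RY=0$, where $R(t)$ is a symmetric $m\times m$ matrix
with $\tr R\geq-(m-1)\kappa$. The differential of $\exp_p$ at $t\gamma'(0)$
is $J(t)/t$, where $J$ is the matrix solution with $J(0)=0$ and $J'(0)=I$.
We must show that $|J(t)w|\asymp t|w|$ for $0<t<5\eps$.

Since $r_0>8\eps$, no point of $\gamma|_{(-2\eps,6\eps]}$ is conjugate to
$\gamma(-2\eps)$. So there is a matrix solution $K$ with $K(-2\eps)=0$ and
$K(0)=I$, and it is invertible on $(-2\eps,6\eps]$. The Wronskian
$K^TK'-(K')^TK$ is constant, hence zero. Thus $U=K'K^{-1}$ is symmetric, and
it satisfies $U'+U^2+R=0$. Taking the trace gives, for the Hilbert--Schmidt
norm,
\[
  |U|^2\leq(m-1)\kappa-(\tr U)' .
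\]
Let $\chi$ be equal to $1$ on $[0,5\eps]$, zero outside $[-\eps,6\eps]$ and
affine on the two remaining intervals. Multiply by $\chi^2$, integrate by
parts and use $|\tr U|\leq\sqrt m\,|U|$:
\begin{align*}
  \int\chi^2|U|^2
  &\leq(m-1)\kappa\int\chi^2+2\int\chi\chi'\tr U\\
  &\leq(m-1)\kappa\int\chi^2+\frac12\int\chi^2|U|^2+2m\int(\chi')^2 .
\end{align*}
Hence $\int_0^{5\eps}|U|^2\lesssim1$, and so $\int_0^{5\eps}|U|\lesssim1$.
Since $K'=UK$ and $(K^{-1})'=-K^{-1}U$, Gronwall's lemma gives
$|K|+|K^{-1}|\lesssim1$ on $[0,5\eps]$. Finally,
\[
  J(t)=K(t)\int_0^t\bigl(K^TK\bigr)^{-1}(h)\,dh .
\]
Indeed, the right side $Y$ satisfies $Y'=UY+(K^T)^{-1}$, so $Y(0)=0$,
$Y'(0)=I$ and, as $U$ is symmetric, $Y''=(U'+U^2)Y=-RY$. The integrand is
symmetric and positive, with eigenvalues $\asymp1$. The integral is
therefore symmetric with eigenvalues $\asymp t$, and $|J(t)w|\asymp t|w|$.
\hfill$\Box$

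\medskip\noindent
\textbf{Proof of ii).} Let $y,w\in T_pM$ with $|y|<5\eps$. For
$0\leq t\leq1$ and $h$ near $0$, put $\Phi(t,h)=\exp_p(t(y+hw))$ and
$e=\bar v\circ\Phi$. Then $|e|=|v|$ and $\nabla_te=0$ everywhere, and
$\nabla_he=0$ at $t=0$. Hence
\[
  \nabla_t\nabla_he=R^E(\partial_t\Phi,\partial_h\Phi)e .
\]
At $h=0$ we have $|\partial_t\Phi|<5\eps$, and $|\partial_h\Phi|\lesssim|w|$
by i). Integrating over $0\leq t\leq1$ gives
$|\nabla_\xi\bar v|\lesssim k_1|w||v|$ for $\xi=d_y\exp_p(w)$. Since
$|w|\lesssim|\xi|$ by i), the claim follows.
\hfill$\Box$

\end{document}
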